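\documentclass[11pt]{article}

\usepackage[paper=letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{A Short Proof of the Lower Bound for Finite Memory Scouts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A few \emph{scouts}, each driven by a probabilistic finite automaton, walk
synchronously on $\bbZ^d$ in search of a hidden point.
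They can read each other's states only while they stand together.
How many are needed if every point is to be found in finite expected time?
Cohen, Emek, Louidor and Uitto proved that $d+1$ scouts are necessary for
$d \in \{1,2\}$.
We give a short, self-contained proof of their theorem.
It dispenses with the random walk fluctuation theory behind the original
argument, and uses only optional stopping, the Azuma--Hoeffding inequality and
basic facts about finite Markov chains.
\end{abstract}

\section{Introduction}

\paragraph{Model and Contribution.}
We work in the model of Cohen, Emek, Louidor and Uitto~\cite{CELU}.
There are $c$ \emph{scouts} on $\bbZ^d$ and a finite set $\cS$ of
\emph{states}.
The \emph{configuration} at time $n$ lists the location $X^i_n \in \bbZ^d$ and
the state $Q^i_n \in \cS$ of every scout $i$.
The \emph{environment} of a scout is the set of states held by the other scouts
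at its location.
In each round, a scout with state $q$ and environment $E$ enters state $q'$ and
moves by $\xi \in \{-1,0,+1\}^d$ with probability $\Pi((q,E),(q',\xi))$, where
$\Pi$ is a fixed \emph{transition function}.
Given the past, the scouts make these choices independently.

A \emph{scout protocol} consists of $c$, $\cS$, $\Pi$ and an initial
configuration in which all scouts share one location.
The \emph{hitting time} of $x \in \bbZ^d$ is
\[
\tau_x := \inf \{ n \geq 0 : X^i_n = x \text{ for some } i \} \,,
\]
and the protocol is \emph{effective} if $\bbE \tau_x < \infty$ for all $x$.
The main result of~\cite{CELU} is the following.

\begin{theorem*}
If $d \in \{1,2\}$, then no scout protocol on $\bbZ^d$ with at most $d$ scouts
is effective.
\end{theorem*}

Our contribution is a simpler proof.
The difficulty lies in the case of two scouts on $\bbZ^2$, where we keep the
three-step plan of~\cite{CELU}.
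The scouts must often be together; viewed as one walker, they must then remain
in place; and in that case they stay near finitely many lines.

In~\cite{CELU}, the first two steps rest on lower bounds of order $n^{-1/2}$
for the survival probability of a random walk that inspects a random
neighborhood at every step.
These bounds are derived from fluctuation theory
(\cite[Theorem~5.1.7]{LL} and \cite[Theorem~7]{AD}).
They are then extended, through a case analysis of drifts and degeneracies, to
two walks that run on different clocks.
Three changes let us avoid survival estimates altogether.
\begin{itemize}
\item
We write each scout's location, in real time, as a linear drift plus a
martingale.
Optional stopping for the \emph{product} of the two martingales shows that
distant scouts which are not approaching each other leave a whole line unvisited
for a time of infinite mean.
\item
We ask the scouts to come within a constant distance, rather than to meet.
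This removes all degenerate cases from the first step.
\item
We handle the inspected neighborhood by a single truncation in Wald's
identities, for which a second moment suffices.
\end{itemize}

\paragraph{Related Work.}
Collaborative search on the grid was posed as a model of ant foraging by
Feinerman et al.~\cite{FKLS}.
Emek et al.~\cite{ELSUW} asked how few finite automata can carry it out and
showed that three suffice on $\bbZ^2$.
The matching lower bound is the theorem above, and we know of no other proof of
it than the one in~\cite{CELU}.
That paper conjectured that $d+1$ scouts are needed in all dimensions, which
Dobrev et al.~\cite{DNOP} refuted by showing that three always suffice.
Brandt et al.~\cite{BUW} proved that three deterministic agents cannot explore
$\bbZ^2$ under a semi-synchronous schedule.

Besides its outline, our proof takes two devices from~\cite{CELU}: placing the
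target between the scouts or behind both of them, and cutting the process into
independent cycles.
Lenzen et al.~\cite{LLNR} had earlier analyzed non-communicating agents through
the recurrent classes of their automata.
The martingale of Lemma~\ref{lem:lone} is the classical one attached to the
Poisson equation.
Br\'azdil et al.~\cite{BKK} combined it with Azuma's inequality to study
probabilistic one-counter automata.
Lemma~\ref{lem:wedge} is a variant of the known fact that a centered walk with
uncorrelated coordinates has infinite mean exit time from a quadrant~\cite{KP,
JWC}, and the product martingale is a standard tool for that problem.

\paragraph{Paper Organization.}
Section~\ref{sec:two} treats two scouts on $\bbZ^2$.
It uses two short martingale lemmas, which are proved in
Section~\ref{sec:estimates} after a list of the textbook facts that we need.
Section~\ref{sec:one} treats a single scout.

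\section{Two Scouts on $\bbZ^2$}
\label{sec:two}

Fix $\cS$ and $\Pi$, and allow the process to start from any configuration.
Call a configuration \emph{good} if, starting from it, all but finitely many
grid points have finite mean hitting time.
An effective protocol starts from a good configuration, so the following
statement is enough.

\begin{theorem}
\label{thm:two}
No configuration of two scouts on $\bbZ^2$ is good.
\end{theorem}

Section~\ref{sec:top} reduces the theorem to three propositions, which are
proved in Sections~\ref{sec:close}--\ref{sec:lines}.
We write $\|\cdot\|$ for the $\ell_\infty$ norm.
A \emph{direction} is one of the four vectors $(\pm 1, 0)$, $(0, \pm 1)$.

\subsection{Top Level Proof}
\label{sec:top}

Say that one configuration is \emph{reachable} from another if some finite path
of positive probability leads from the latter to the former.
\emph{Every configuration reachable from a good one is good.}
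Indeed, if the path has probability $p$ and does not visit $x$, then the mean
hitting time of $x$ from its start is at least $p$ times that from its end; and
the path visits only finitely many points.

Let $D_n := X^1_n - X^2_n$, and call $(D_n, Q^1_n, Q^2_n)$ the \emph{shape} of
the configuration.
By translation invariance, the shapes form a Markov chain, and goodness depends
only on the shape.
The first step is to show that the scouts keep coming close.

\begin{proposition}
\label{prop:close}
There is a constant $L \geq 1$ such that, from every good configuration, the
time
\[
N := \inf \{ n \geq 1 : \|D_n\| \leq L \}
\]
has an exponentially decaying tail.
\end{proposition}

Assume now that a good configuration exists.
Let $\cH$ be the finite set of good shapes with $\|D\| \leq L$.
By Proposition~\ref{prop:close}, $\cH$ is not empty and the successive visits to
it form a finite Markov chain.
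Fix a recurrent state $s$ of this chain, and \emph{start the process from the
configuration with shape $s$ and $X^1_0 = 0$}.
Let $0 = T_0 < T_1 < \cdots$ be the times at which the shape is $s$, and set
\[
\nu_k := T_k - T_{k-1} \,, \qquad S_k := X^1_{T_k} \,.
\]
By the strong Markov property, the pairs $(S_k - S_{k-1}, \nu_k)$ are
identically distributed, and the $k$-th pair is independent of the history up to
time $T_{k-1}$.
Moreover,
\begin{equation}
\label{e:moment}
\bbE \nu_1^2 < \infty \,.
\end{equation}
To see this, write $\nu_1 = N_1 + \dots + N_J$, where the $N_j$ are the gaps
between visits to $\cH$ and $J$ is the return time to $s$ in the finite chain.
The event $\{J \geq j\}$ is decided when the $j$-th gap begins.
Hence $\bbE (N_j^2 1_{\{J \geq j\}}) \leq A \, \bbP(J \geq j)$, where
$A < \infty$ is the maximum of $\bbE N^2$ over starting shapes in $\cH$.
As $J$ has an exponential tail, Minkowski's inequality gives
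$(\bbE \nu_1^2)^{1/2} \leq \sum_{j} (A \, \bbP(J \geq j))^{1/2} < \infty$.

The second step is to show that the random walk $(S_k)$ cannot move.

\begin{proposition}
\label{prop:still}
Almost surely, $S_k = 0$ for all $k$.
\end{proposition}

The third step uses this to confine the scouts at all other times.

\begin{proposition}
\label{prop:lines}
Almost surely, both scouts remain within a fixed distance of a fixed finite
union of lines.
\end{proposition}

Such a region contains only $O(\rho)$ grid points of norm at most $\rho$.
Infinitely many points are therefore never visited, although the starting
configuration is good.
This contradiction proves Theorem~\ref{thm:two}.

\subsection{Lone Scouts and Their Velocities}
\label{sec:lone}

A \emph{lone scout} is one that always sees the empty environment.
Its state is a Markov chain on $\cS$, whose transition matrix we denote by $P$.
The words \emph{recurrent} and \emph{transient}, applied to a state in $\cS$,
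refer to this chain.
Two scouts that start at different points move as independent lone scouts up to
and including the time of their first meeting.
We always couple the two processes so that they agree until then.

The next lemma holds in every dimension.

\begin{lemma}
\label{lem:lone}
There is an integer $C \geq 1$, and a \emph{velocity} $v \in \bbR^d$ for each
recurrent class, with the following property.
For a lone scout $(X_n, Q_n)$ started in that class, there is a martingale
$(M_n)$ with $M_0 = 0$ such that, for all $n$,
\begin{equation}
\label{e:decomp}
\|M_{n+1} - M_n\| \leq C
\qquad \text{and} \qquad
\|X_n - X_0 - nv - M_n\| \leq C \,.
\end{equation}
\end{lemma}

\begin{proof}
Restrict $P$ to the class and let $\pi$ be its stationary distribution.
Let $g(q)$ be the mean step from state $q$, and set $v := \sum_q \pi(q) g(q)$.
The kernel of $I - P$ consists of the constants, so its range has codimension
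one.
The range lies in the space of functions with $\pi$-mean zero, and hence equals
it.
We can thus solve $h - Ph = g - v$ coordinatewise.
The increments of
\[
M_n := X_n - X_0 - nv + h(Q_n) - h(Q_0)
\]
have conditional mean $(g - v + Ph - h)(Q_n) = 0$.
Take $C \geq 2 + 2 \max \|h\|$, with the maximum over all recurrent states.
\end{proof}

If $T$ is a stopping time of finite mean for this scout, or for this scout
together with an independent one, then $\bbE M_T = 0$ by~\eqref{e:stop} below.
Consequently,
\begin{equation}
\label{e:mean}
\| \bbE X_T - X_0 - v \, \bbE T \| \leq C \,.
\end{equation}

Since there are finitely many velocities, we may fix $\varepsilon > 0$ such
that every nonzero number of the form $\ip{f}{v}$ or $\ip{f}{v - v'}$, with $f$
a direction and $v, v'$ velocities, has absolute value at least $\varepsilon$.

\subsection{The Scouts Must Keep Coming Close}
\label{sec:close}

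We first show that scouts which are far apart along some direction must be
approaching each other along it.
This lemma supplies the constant $L$.

\begin{lemma}
\label{lem:approach}
There is a constant $L \geq 1$ with the following property.
Suppose that in a good configuration both states are recurrent, with velocities
$v_1$ and $v_2$.
Then for every direction $f$,
\[
\ip{f}{v_1} \geq \ip{f}{v_2}
\quad \Longrightarrow \quad
\ip{f}{X^1 - X^2} \leq L \,.
\]
\end{lemma}

\begin{proof}
Let $u$ be the integer given by Lemma~\ref{lem:wedge} for $C$ and
$\varepsilon$, and set $w := u + C$ and $L := 2w$.
Write $a_i := \ip{f}{v_i}$, and suppose that $a_1 \geq a_2$ and
$\ip{f}{X^1_0 - X^2_0} > L$.
We show that the configuration is not good.
Exchanging the scouts and negating $f$ preserves both assumptions and turns
$(a_1, a_2)$ into $(-a_2, -a_1)$, so we may assume $a_1 \geq 0$.
We may also assume $X^2_0 = 0$.

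Run two independent lone scouts from this configuration, with martingales $M^1$
and $M^2$.
By Lemma~\ref{lem:wedge}, the first time $\sigma$ at which one of
\[
U_n := u + \ip{f}{M^1_n} \,, \qquad V_n := u - \ip{f}{M^2_n}
\]
lies outside the interval $(0, 2u + \varepsilon n)$ has infinite mean.
For $n < \sigma$, \eqref{e:decomp} gives
\begin{equation}
\label{e:order}
\ip{f}{X^1_n}
\, > \, w + a_1 n
\, \geq \, w + a_2 n
\, > \, \ip{f}{X^2_n}
\, > \, -w + (a_2 - \varepsilon) n \,.
\end{equation}
In particular, the lone scouts do not meet before time $\sigma$, so until then
they agree with the actual scouts.

If $a_2 \leq 0$, then by~\eqref{e:order} neither scout visits the line
$\ip{f}{x} = w$ before time $\sigma$.
If $a_2 > 0$, then $a_2 \geq \varepsilon$, and neither scout visits the line
$\ip{f}{x} = -w$ before time $\sigma$.
In both cases infinitely many grid points $x$ satisfy
$\bbE \tau_x \geq \bbE \sigma = \infty$.
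\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:close}]
Fix an integer $B \geq 3/\varepsilon$.
We show that $\bbP(N > k + Bk)$ decays exponentially in $k$.
The scouts move as lone scouts from time $1$ to time $N$.
So the probability that $N > k$ and one of the states at time $k$ is transient
is exponentially small in $k$.

It remains to condition on a history up to time $k$ for which $N > k$ and both
states at time $k$ are recurrent, with velocities $v_1$ and $v_2$.
Choose a direction $f$ with $\ip{f}{D_k} > L$.
The configuration at time $k$ is good, so Lemma~\ref{lem:approach} gives
$\ip{f}{v_1 - v_2} < 0$, and hence $\ip{f}{v_1 - v_2} \leq -\varepsilon$.

Let $m := Bk$, and let $M^1, M^2$ be the martingales of the lone scouts started
from the configuration at time $k$.
On the event $\{N > k + m\}$, the configuration at time $k + m$ is good and the
velocities are still $v_1$ and $v_2$.
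Applying Lemma~\ref{lem:approach} to the direction $-f$, and
then~\eqref{e:decomp}, we get
\[
-L
\, \leq \, \ip{f}{D_{k+m}}
\, \leq \, \|D_0\| + 2k - \varepsilon m + \ip{f}{M^1_m - M^2_m} + 2C \,.
\]
Since $\varepsilon m \geq 3k$, this forces $\ip{f}{M^1_m - M^2_m} \geq k/2$
whenever $k \geq 2(\|D_0\| + L + 2C)$.
The martingale $\ip{f}{M^1 - M^2}$ has increments bounded by $2C$, so
by~\eqref{e:azuma} this event has probability at most $\rme^{-k/(32 B C^2)}$.
\end{proof}

\subsection{The Pair Must Remain in Place}
\label{sec:still}

\begin{proof}[Proof of Proposition~\ref{prop:still}]
Suppose not.
Then there is a direction $f$ such that the steps
$\zeta_k := \ip{f}{S_k - S_{k-1}}$ are not almost surely zero and have
nonnegative mean.
Set $R_k := \nu_k + L$.
Every point visited during $[T_{k-1}, T_k]$ is within distance $R_k$ of $S_k$.
By~\eqref{e:moment} and $|\zeta_k| \leq \nu_k$, Lemma~\ref{lem:overshoot}
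applies to the pairs $(\zeta_k, R_k)$, with $\cF_k$ the history up to time
$T_k$.
Let $b$ be the constant that it provides, and take an integer $r > b$.

The starting configuration is good, so some grid point $x$ on the line
$\ip{f}{x} = -r$ has $\bbE \tau_x < \infty$.
The stopping time $K := \min \{ k \geq 1 : T_k \geq \tau_x \}$ is at most
$\tau_x + 1$, and thus has finite mean.
Since $x$ is visited during $[T_{K-1}, T_K]$,
\[
|r + \zeta_1 + \dots + \zeta_K| = |\ip{f}{S_K - x}| \leq R_K \,.
\]
Lemma~\ref{lem:overshoot} now gives $r \leq b$, a contradiction.
\end{proof}

\subsection{A Pair That Remains in Place Stays Near Finitely Many Lines}
\label{sec:lines}

\begin{proof}[Proof of Proposition~\ref{prop:lines}]
We examine the configurations reachable from the starting one, all of which are
good.
By Proposition~\ref{prop:still}, those with shape $s$ have $X^1 = 0$.

First take a reachable configuration with $\|D\| \leq L$.
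Its shape belongs to $\cH$ and can be reached from the recurrent shape $s$, so
it leads back to $s$ with positive probability.
As $\cH$ is finite, it does so within a number of steps $\ell$ that does not
depend on the configuration.
Hence both scouts are within distance $\ell + L$ of the origin.

Next take a reachable configuration with $\|D\| > L$ in which both states are
recurrent, and restart the process there.
The scouts move as lone scouts up to time $N$, which has finite mean, and
$\|X^i_N\| \leq \ell + L$ by the previous paragraph.
By~\eqref{e:mean},
\[
\| X^i_0 + v_i \, \bbE N \| \leq \ell + L + C \,.
\]
So scout $i$ is within distance $\ell + L + C$ of $\bbR v_i$, where $v_i$ is its
velocity.

Finally, take any reachable configuration.
Each lone scout has a path of positive probability that ends in a recurrent
state after $|\cS|$ steps.
Follow the two paths together, stopping early if $\|D\| \leq L$.
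This leads to a reachable configuration of one of the two kinds above.
Both scouts are therefore always within distance $\ell + L + C + |\cS|$ of
$\bigcup_v \bbR v$, where $v$ ranges over the finitely many velocities.
\end{proof}

\section{Martingale Hitting Time Estimates}
\label{sec:estimates}

We use three textbook facts (see, e.g., \cite{Durrett} for the first two).
Let $T$ be a stopping time of finite mean for a filtration $(\cF_n)$.

The first is Wald's equation.
If $Z_1, Z_2, \dots$ are integrable and identically distributed, and $Z_k$ is
$\cF_k$-measurable and independent of $\cF_{k-1}$, then
\begin{equation}
\label{e:wald}
\bbE (Z_1 + \dots + Z_T) = \bbE Z_1 \cdot \bbE T \,.
\end{equation}

The second is optional stopping in $L^2$.
Let $M$ and $M'$ be real martingales started at $0$ whose increments have
uniformly bounded conditional second moments and constant conditional covariance
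$\kappa$.
Then
\begin{equation}
\label{e:stop}
\bbE M_T = 0
\qquad \text{and} \qquad
\bbE (M_T M'_T) = \kappa \, \bbE T \,.
\end{equation}
Indeed, both identities hold at time $T \wedge n$.
By orthogonality of increments, $\bbE M_{T \wedge n}^2$ is at most a constant
times $\bbE T$.
So $M_{T \wedge n} \to M_T$ in $L^2$, and likewise for $M'$.
(For the first identity alone, take $M' = 0$.)

The third is the Azuma--Hoeffding inequality~\cite{Azuma}.
If $M$ is a real martingale started at $0$ with increments bounded in absolute
value by $C$, then
\begin{equation}
\label{e:azuma}
\bbP (M_n \geq t) \leq \rme^{-t^2/(2 C^2 n)}
\qquad \text{for all } t \geq 0, \ n \geq 1 \,.
\end{equation}

\subsection{Two Independent Martingales in a Growing Square}

\begin{lemma}
\label{lem:wedge}
For all $C, \varepsilon > 0$ there is an integer $u \geq 1$ with the following
property.
If $U$ and $V$ are independent martingales started at $u$, with increments
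bounded in absolute value by $C$, then
\[
\sigma := \inf \big\{ n \geq 0 : (U_n, V_n) \notin (0, 2u + \varepsilon n)^2 \big\}
\]
has infinite mean.
\end{lemma}

\begin{proof}
Suppose that $\bbE \sigma < \infty$.
By independence, \eqref{e:stop} applies to $U - u$ and $V - u$ with
$\kappa = 0$, and gives $\bbE (U_\sigma V_\sigma) = u^2$.
Both $U_\sigma$ and $V_\sigma$ exceed $-C$.
So if one of them is nonpositive, then $U_\sigma V_\sigma \leq C^2$.
Otherwise $\max(U_\sigma, V_\sigma) \geq 2u + \varepsilon \sigma$, and we use
the trivial bound $U_\sigma V_\sigma \leq (u + C\sigma)^2$.
By~\eqref{e:azuma} and
$(u + \varepsilon n)^2 \geq 2 u \varepsilon n + \varepsilon^2 n^2$,
\begin{align*}
u^2
& \leq C^2 + \sum_{n \geq 1} (u + Cn)^2 \,
\bbP \big( \max(U_n, V_n) \geq 2u + \varepsilon n \big) \\
& \leq C^2 + 2 \rme^{-\varepsilon u / C^2}
\sum_{n \geq 1} (u + Cn)^2 \, \rme^{-\varepsilon^2 n / (2C^2)} \,.
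\end{align*}
The last expression depends only on $u$, $C$ and $\varepsilon$, and tends to
$C^2$ as $u \to \infty$.
For large $u$ this is a contradiction.
\end{proof}

\subsection{One Random Walk with a Square Integrable Reach}

\begin{lemma}
\label{lem:overshoot}
Let $(\zeta_k, R_k)_{k \geq 1}$ be identically distributed, square integrable
pairs, where the $k$-th pair is $\cF_k$-measurable and independent of
$\cF_{k-1}$.
Suppose that $\zeta_1$ is integer valued, is not almost surely zero, and has
nonnegative mean.
Then there is $b < \infty$ with the following property.
If an integer $r$ and a stopping time $K \geq 1$ of finite mean satisfy
\[
|r + \zeta_1 + \dots + \zeta_K| \leq R_K \quad \text{a.s.},
\]
then $r \leq b$.
\end{lemma}

\begin{proof}
Set $\gamma := \bbE \zeta_1$ if this is positive, and
$\gamma := \bbE \zeta_1^2$ otherwise.
Since $\gamma > 0$, we can choose $b > 0$ such that
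$\bbE (R_1^2 1_{\{R_1^2 > b\}}) \leq \gamma$.

Let $Y := r + \zeta_1 + \dots + \zeta_K$, which is an integer.
If $\bbE \zeta_1 > 0$, then $\bbE Y^2 \geq \bbE Y = r + \gamma \, \bbE K$
by~\eqref{e:wald}.
If $\bbE \zeta_1 = 0$, then $\bbE Y^2 = r^2 + \gamma \, \bbE K$
by~\eqref{e:stop}.
In both cases, using~\eqref{e:wald} for the last inequality,
\[
r + \gamma \, \bbE K
\, \leq \, \bbE Y^2
\, \leq \, \bbE R_K^2
\, \leq \, b + \bbE \sum_{k=1}^{K} R_k^2 1_{\{R_k^2 > b\}}
\, \leq \, b + \gamma \, \bbE K \,.
\]
As $\bbE K$ is finite, $r \leq b$.
\end{proof}

\section{One Scout on $\bbZ^1$}
\label{sec:one}

Good configurations of a single scout are defined as in Section~\ref{sec:two}.
For the same reason as there, goodness passes to reachable configurations.

\begin{theorem}
\label{thm:one}
No configuration of one scout on $\bbZ$ is good.
\end{theorem}

\begin{proof}
A single scout is a lone scout, and it reaches a recurrent state.
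So if some configuration is good, then one with a recurrent state is good.
Start there.
By translation and reflection, assume that $X_0 = 0$ and that the velocity $v$
is nonnegative.
If $\bbE \tau_x < \infty$, then~\eqref{e:mean} with $T = \tau_x$ gives
$x \geq v \, \bbE \tau_x - C \geq -C$.
Thus every $x < -C$ has infinite mean hitting time, a contradiction.
\end{proof}

Finally, the first coordinate of a single scout on $\bbZ^2$ is a single scout on
$\bbZ$, which hits $x$ no later than the original scout hits $(x, 0)$.
Theorem~\ref{thm:one} therefore rules out an effective protocol with one scout
on $\bbZ^2$ as well.
Together with Theorem~\ref{thm:two}, this proves the theorem stated in the
introduction.

\begin{thebibliography}{99}

\bibitem{AD}
L.~Alili and R.~Doney.
\newblock Wiener--Hopf factorization revisited and some applications.
\newblock {\em Stochastics and Stochastics Reports}, 66(1--2):87--102, 1999.

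\bibitem{Azuma}
K.~Azuma.
\newblock Weighted sums of certain dependent random variables.
\newblock {\em T\^ohoku Mathematical Journal}, 19(3):357--367, 1967.

\bibitem{BUW}
S.~Brandt, J.~Uitto, and R.~Wattenhofer.
\newblock A tight lower bound for semi-synchronous collaborative grid
  exploration.
\newblock In {\em Proceedings of DISC}, 2018. arXiv:1705.03834.

\bibitem{BKK}
T.~Br\'azdil, S.~Kiefer, and A.~Ku\v{c}era.
\newblock Efficient analysis of probabilistic programs with an unbounded
  counter.
\newblock In {\em Proceedings of CAV}, 2011. arXiv:1102.2529.

\bibitem{JWC}
J.~W. Cohen.
\newblock On the random walk with zero drifts in the first quadrant of
  $\bbR^2$.
\newblock {\em Communications in Statistics -- Stochastic Models},
  8(3):359--374, 1992.

\bibitem{CELU}
L.~Cohen, Y.~Emek, O.~Louidor, and J.~Uitto.
\newblock Exploring an infinite space with finite memory scouts.
\newblock In {\em Proceedings of SODA}, 2017. arXiv:1704.02380.

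\bibitem{DNOP}
S.~Dobrev, L.~Narayanan, J.~Opatrny, and D.~Pankratov.
\newblock Exploration of high-dimensional grids by finite automata.
\newblock In {\em Proceedings of ICALP}, pages 139:1--139:16, 2019.
  arXiv:1902.03693.

\bibitem{Durrett}
R.~Durrett.
\newblock {\em Probability: Theory and Examples}.
\newblock Cambridge University Press, fifth edition, 2019.

\bibitem{ELSUW}
Y.~Emek, T.~Langner, D.~Stolz, J.~Uitto, and R.~Wattenhofer.
\newblock How many ants does it take to find the food?
\newblock {\em Theoretical Computer Science}, 608:255--267, 2015.

\bibitem{FKLS}
O.~Feinerman, A.~Korman, Z.~Lotker, and J.-S. Sereni.
\newblock Collaborative search on the plane without communication.
\newblock In {\em Proceedings of PODC}, pages 77--86, 2012.

\bibitem{KP}
L.~A. Klein~Haneveld and A.~O. Pittenger.
\newblock Escape time for a random walk from an orthant.
\newblock {\em Stochastic Processes and their Applications}, 35(1):1--9, 1990.

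\bibitem{LL}
G.~F. Lawler and V.~Limic.
\newblock {\em Random Walk: A Modern Introduction}.
\newblock Cambridge University Press, 2010.

\bibitem{LLNR}
C.~Lenzen, N.~Lynch, C.~Newport, and T.~Radeva.
\newblock Trade-offs between selection complexity and performance when
  searching the plane without communication.
\newblock In {\em Proceedings of PODC}, 2014. arXiv:1405.1688.

\end{thebibliography}

\end{document}
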